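\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\Ord}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation and Conventions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Allen's theorem]{A short proof of Allen's theorem on concordances from torus knots to $L$--space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen proved that a linear combination of two distinct positive torus knots is concordant to a nontrivial $L$--space knot only when it is one of the two knots. We give a short proof that needs neither the Upsilon invariant nor a division into cases. The argument also yields an obstruction for combinations of any number of torus knots.
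\end{abstract}

\maketitle

\section{Introduction}

Given a family of knots, one can ask which concordance classes it represents. Litherland \cite{litherland} proved that the positive torus knots freely generate a subgroup of the concordance group, and this subgroup is a natural testing ground for such questions. For example, Aceto and Alfieri \cite{aceto-alfieri} study which of its elements are represented by alternating knots.

This note concerns the family of $L$--space knots. These are prime, by work of Krcatovich \cite{krcatovich}, but a connected sum might still be concordant to one. Zemke \cite{zemke} ruled this out for some sums of torus knots, and Livingston \cite{livingston} did so for all sums of two or more positive torus knots. Allen \cite{allen} then allowed coefficients of either sign and obtained the following result.

\begin{theorem}[Allen]\label{main}
Let $A$ and $B$ be distinct positive torus knots and let $m,n\in\Z$. If $mA\cs nB$ is concordant to a nontrivial $L$--space knot, then $(m,n)=(1,0)$ or $(m,n)=(0,1)$.
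\end{theorem}

Allen conjectured that the analogous statement holds for any number of torus knots. Guyer and Sachen \cite{guyer-sachen} confirmed this for combinations of the knots $T(2,q)$.

Our purpose is to give a short proof of Theorem \ref{main}. If $J$ is the $L$--space knot in question, there are two steps.
\begin{itemize}
\item Signature jumps and the tau invariant force $\Delta_J=\Delta_A^m\Delta_B^n$, and hence $m+n=1$.
\item At the first degree where the power series $\Delta_A/(1-t)$ and $\Delta_B/(1-t)$ differ, the coefficient of $\Delta_J/(1-t)$ is $m$ or $n$. For an $L$--space knot, every coefficient of this series is $0$ or $1$.
\end{itemize}

The first step is due to Livingston \cite{livingston} for positive sums and to Allen \cite[Proposition 4.1 and Corollary 4.2]{allen} for mixed sums. We prove it in full, in a condensed form that is indifferent to signs. The second step is the new one, and it replaces the rest of the proof in \cite{allen}. That proof, for $A=T(p,q)$ and $B=T(r,s)$, quotes Livingston's theorem for $m,n\geq0$, uses tau for $m,n\leq0$, and uses Upsilon for $m>0>n$ and $r>p$. It then expands Alexander polynomials in four further cases, according to whether $r<p$ or $r=p$ and whether $m=2$ or $m\geq3$. The last of these cases also looks for a first differing coefficient, between $\Delta_J$ and $\Delta_A$. Comparing $A$ with $B$ instead, after division by $1-t$, makes the cases disappear: we never need to know in which degree the difference occurs.

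\begin{notation*}
Concordance is smooth. A positive torus knot is a knot $T(p,q)$ with $1<p<q$ coprime. We normalize $\Delta_K$ to lie in $\Z[t]$ and have positive constant term, and $\phi_c$ is the $c$th cyclotomic polynomial. The symbol $\Ord(t^k)$ denotes a power series divisible by $t^k$. We will use that
\[
\bigl(1+at^k+\Ord(t^{k+1})\bigr)^m=1+ma\,t^k+\Ord(t^{k+1})
\]
for $k\geq1$ and every integer $m$, whether positive or not.
\end{notation*}

\section{Preliminaries}

An \emph{$L$--space knot} is a knot in $S^3$ with a positive surgery that is an $L$--space in the sense of \cite{os-lens}. Positive torus knots are examples, as they have positive lens space surgeries. The Ozsv\'ath--Szab\'o invariant $\tau$ is a homomorphism from the concordance group to $\Z$ \cite{os-tau}. We need three standard facts. The first two are from \cite[Theorem 1.2 and its corollaries]{os-lens}, and the third is \cite[Corollary 9]{hedden-watson}.

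\begin{theorem}[Ozsv\'ath--Szab\'o, Hedden--Watson]\label{lspace}
Let $J$ be an $L$--space knot.
\begin{itemize}
\item[(a)] $\deg\Delta_J=2\tau(J)$.
\item[(b)] The nonzero coefficients of $\Delta_J$, in order, are $1,-1,1,\dots,-1,1$.
\item[(c)] If $J$ is nontrivial, then $\Delta_J=1-t+\Ord(t^2)$.
\end{itemize}
\end{theorem}

Define the power series
\[
H_J=\frac{\Delta_J}{1-t}.
\]
Its coefficients are the partial sums of those of $\Delta_J$, so part (b) says that
\begin{equation}\label{zero-one}
H_J(0)=1,\text{ and every coefficient of $H_J$ is $0$ or $1$.}
\end{equation}
The set of exponents appearing in $H_J$ is known as the formal semigroup of $J$; see \cite{wang}.

Next, recall the classical formula
\begin{equation}\label{torus}
\Delta_{T(p,q)}=\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)}.
\end{equation}
The roots are simple, and they are the $pq$th roots of unity that are neither $p$th nor $q$th roots of unity. In particular, $\Delta_{T(p,q)}$ is a product of polynomials $\phi_c$ with $c\geq2$. The largest such $c$ is $pq$ and the degree is $pq-(p+q)+1$, so distinct positive torus knots have distinct Alexander polynomials.

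Finally, for $0<x<1$, let $\sigma_K(x)$ be the Levine--Tristram signature of $K$ at $e^{2\pi ix}$, and let $j_K(x)=\frac12\bigl(\sigma_K(x^+)-\sigma_K(x^-)\bigr)$ be half of its jump at $x$. In the following statement, (a) comes from \cite{levine,tristram}, (b) from \cite{milnor,matumoto} (see also \cite{gilmer-livingston}), and (c) from \cite{litherland}.

\begin{theorem}\label{signature}
Let $0<x<1$.
\begin{itemize}
\item[(a)] The map $K\mapsto j_K(x)$ is a homomorphism from the concordance group to $\Z$.
\item[(b)] The multiplicity of $e^{2\pi ix}$ as a root of $\Delta_K$ is at least $|j_K(x)|$.
\item[(c)] $j_{T(p,q)}(x)=N(x)-N(1+x)$, where $N(y)$ is the number of integer pairs $(a,b)$ with $0<a<p$, $0<b<q$, and $a/p+b/q=y$.
\end{itemize}
\end{theorem}

We will use (c) through an observation of Livingston \cite[Lemma 2.3]{livingston}, whose proof we include.

\begin{lemma}\label{jump}
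For every integer $c\geq2$, the exponent of $\phi_c$ in $\Delta_{T(p,q)}$ is $-j_{T(p,q)}(1/c)$.
\end{lemma}

\begin{proof}
By \eqref{torus} and the Chinese remainder theorem, the numbers $e^{2\pi i(a/p+b/q)}$ with $0<a<p$ and $0<b<q$ list each root of $\Delta_{T(p,q)}$ once. The exponent of $\phi_c$ is therefore $N(1/c)+N(1+1/c)$, and by Theorem \ref{signature}(c) it suffices to show that $N(1/c)=0$. If $a/p+b/q=1/c$, then $caq+cbp=pq$, so $p$ divides $ca$. This gives $a/p\geq1/c$, which is impossible because $b/q>0$.
\end{proof}

\section{Proof of the main theorem}

We begin by identifying the Alexander polynomial of the $L$--space knot. Here it costs nothing to allow any number of summands.

\begin{proposition}\label{poly}
Let $T_1,\dots,T_\ell$ be positive torus knots and let $m_1,\dots,m_\ell\in\Z$. If $m_1T_1\cs\cdots\cs m_\ell T_\ell$ is concordant to an $L$--space knot $J$, then
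\[
\Delta_J=\prod_i\Delta_{T_i}^{m_i}.
\]
\end{proposition}

\begin{corollary}\label{sum}
If in addition $J$ is nontrivial, then $\sum_i m_i=1$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{poly}]
Factor the rational function $R=\prod_i\Delta_{T_i}^{m_i}$ as $\prod_{c\geq2}\phi_c^{e_c}$, with $e_c\in\Z$. Lemma \ref{jump} and Theorem \ref{signature}(a) give $j_J(1/c)=-e_c$. Since $\phi_c$ is the minimal polynomial of $e^{2\pi i/c}$, Theorem \ref{signature}(b) shows that $\phi_c^{|e_c|}$ divides $\Delta_J$ for every $c\geq 2$. Hence $\Delta_J/R$ is a polynomial. By Theorem \ref{lspace}(a), its degree is
\[
2\tau(J)-2\sum_i m_i\tau(T_i)=0.
\]
Its value at $t=0$ is $1$, so $\Delta_J=R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sum}]
By Theorem \ref{lspace}(c), the coefficient of $t$ is $-1$ in $\Delta_J$ and $-\sum_i m_i$ in $\prod_i\Delta_{T_i}^{m_i}$.
\end{proof}

One more coefficient now gives the theorem.

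\begin{proof}[Proof of Theorem \ref{main}]
Let $J$ be a nontrivial $L$--space knot concordant to $mA\cs nB$. By Corollary \ref{sum}, $n=1-m$. Dividing the identity of Proposition \ref{poly} by $1-t$, we obtain
\[
H_J=H_B\,(H_A/H_B)^m.
\]
Since $A\neq B$, we have $H_A\neq H_B$. Let $k\geq1$ be the first degree in which these series differ. By \eqref{zero-one}, after interchanging $(A,m)$ and $(B,n)$ if necessary, the coefficient of $t^k$ is $1$ in $H_A$ and $0$ in $H_B$. As $H_B(0)=1$, it follows that
\begin{equation}\label{ratio}
H_A/H_B=1+t^k+\Ord(t^{k+1}),
\end{equation}
and therefore
\[
H_J=H_B\bigl(1+mt^k+\Ord(t^{k+1})\bigr)=H_B+mt^k+\Ord(t^{k+1}).
\]
The coefficient of $t^k$ in $H_J$ is thus $m$. By \eqref{zero-one}, $m$ is $0$ or $1$, and so $(m,n)$ is $(0,1)$ or $(1,0)$.
\end{proof}

\begin{remark}
If the unknot is counted as an $L$--space knot, it contributes only the pair $(m,n)=(0,0)$. Indeed, in that case Proposition \ref{poly} reads $\Delta_A^m\Delta_B^n=1$. The coefficient of $t$ gives $n=-m$, so $(H_A/H_B)^m=1$, and \eqref{ratio} gives $m=0$.
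\end{remark}

\section{Towards longer sums}

We close with what the same coefficient says about more than two torus knots; nothing here is needed for Theorem \ref{main}. Recall that the formal semigroup of $T(p,q)$ is $\{ap+bq\mid a,b\in\Z_{\geq0}\}$.

\begin{proposition}\label{general}
Let $T_1,\dots,T_\ell$ be distinct positive torus knots, $\ell\geq2$, with semigroups $S_1,\dots,S_\ell$. Let $k$ be the least integer that lies in some but not all of the $S_i$. If $m_1T_1\cs\cdots\cs m_\ell T_\ell$ is concordant to a nontrivial $L$--space knot $J$, then
\[
\sum_{i\,:\,k\in S_i}m_i\in\{0,1\}.
\]
\end{proposition}

\begin{proof}
The series $H_{T_i}$ share their terms of degree less than $k$. Let $P$ be the sum of those terms. Then $H_{T_i}=P\cdot(1+\epsilon_it^k+\Ord(t^{k+1}))$, where $\epsilon_i=1$ if $k\in S_i$ and $\epsilon_i=0$ otherwise. Proposition \ref{poly} and Corollary \ref{sum} give
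\[
H_J=\prod_iH_{T_i}^{m_i}=P+\Bigl(\sum_i m_i\epsilon_i\Bigr)t^k+\Ord(t^{k+1}),
\]
and \eqref{zero-one} completes the proof.
\end{proof}

\begin{example}
The knot $3T(5,6)\cs{-T(2,5)}\cs{-T(3,5)}$ is obstructed in \cite[Example 4.5]{allen} by means of Upsilon. Here $k=2$, which lies only in the semigroup of $T(2,5)$. The sum in Proposition \ref{general} is $-1$, so the knot is not concordant to a nontrivial $L$--space knot.
\end{example}

\begin{example}
For $T(3,4)\cs T(2,5)\cs{-T(2,3)}$, the product in Proposition \ref{poly} is $\phi_{10}\phi_{12}$. This is the Alexander polynomial of the $(2,5)$--cable of $T(2,3)$, which is an $L$--space knot \cite{hedden}. So Allen's conjecture, which we do not prove, cannot follow from Proposition \ref{poly} and restrictions on the Alexander polynomials of $L$--space knots alone.
\end{example}

\begin{thebibliography}{99}

\bibitem{aceto-alfieri}
P.~Aceto and A.~Alfieri, \emph{On sums of torus knots concordant to alternating knots}, Bull. Lond. Math. Soc. \textbf{51} (2019), 327--343.

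\bibitem{allen}
S.~Allen, \emph{Concordances from differences of torus knots to $L$--space knots}, arXiv:1710.10664.

\bibitem{gilmer-livingston}
P.~Gilmer and C.~Livingston, \emph{Signature jumps and Alexander polynomials for links}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5407--5417.

\bibitem{guyer-sachen}
D.~Guyer and T.~Sachen, \emph{Concordances of sums of alternating torus knots and their mirrors to $L$--space knots}, arXiv:2210.08055.

\bibitem{hedden}
M.~Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009), 2248--2274.

\bibitem{hedden-watson}
M.~Hedden and L.~Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. (N.S.) \textbf{24} (2018), 997--1037.

\bibitem{krcatovich}
D.~Krcatovich, \emph{The reduced knot Floer complex}, Topology Appl. \textbf{194} (2015), 171--201.

\bibitem{levine}
J.~Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969), 229--244.

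\bibitem{litherland}
R.~A. Litherland, \emph{Signatures of iterated torus knots}, in Topology of low-dimensional manifolds, Lecture Notes in Math. \textbf{722}, Springer, 1979, 71--84.

\bibitem{livingston}
C.~Livingston, \emph{Concordances from connected sums of torus knots to $L$--space knots}, New York J. Math. \textbf{24} (2018), 233--239.

\bibitem{matumoto}
T.~Matumoto, \emph{On the signature invariants of a non-singular complex sesqui-linear form}, J. Math. Soc. Japan \textbf{29} (1977), 67--71.

\bibitem{milnor}
J.~Milnor, \emph{Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{os-tau}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem{os-lens}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

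\bibitem{tristram}
A.~G. Tristram, \emph{Some cobordism invariants for links}, Proc. Cambridge Philos. Soc. \textbf{66} (1969), 251--264.

\bibitem{wang}
S.~Wang, \emph{Semigroups of $L$--space knots and nonalgebraic iterated torus knots}, Math. Res. Lett. \textbf{25} (2018), 335--346.

\bibitem{zemke}
I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. \textbf{119} (2019), 214--265.

\end{thebibliography}

\end{document}
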